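\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem 3.1}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\nt}{\widetilde{\mathfrak n}_+}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\nn}{\mathbf n}
\newcommand{\LL}{L(k\Lambda_0)}
\newcommand{\NN}{N(k\Lambda_0)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
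\DeclareMathOperator{\mult}{mult}
\allowdisplaybreaks

\begin{document}

\title[Principal subspaces for affinizations]{Principal subspaces for the affinizations of symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem completed by M. Butorac and S. Ko\v{z}i\'c, the principal subspaces of the level $k$ vacuum modules for the untwisted affine Lie algebras have quasi-particle bases. We extend this theorem from Cartan matrices of finite type to all symmetrizable generalized Cartan matrices, with arbitrary orders of locality in the affinization. This covers the toroidal Lie algebras and the affinizations of Drinfeld type. For small orders, the difference conditions for the integrable module contain a new term which depends on the level. We also determine when this module is nonzero, and we obtain presentations and characters of the principal subspaces.
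\end{abstract}

\maketitle

\section{Introduction}

B. L. Feigin and A. V. Stoyanovsky \cite{FS} attached to a standard module for an affine Lie algebra its principal subspace, which is generated from the highest weight vector by the positive root currents. Its quasi-particle bases explain the sum sides of the Rogers--Ramanujan and Andrews--Gordon identities and of their higher rank analogues. For the highest weight $k\Lambda_0$, such bases were found in \cite{FS} in type $A_1$, by G. Georgiev \cite{G} in type $A_l$, and by M. Butorac \cite{B1,B2} in types $B$, $C$ and $G$. Butorac and S. Ko\v{z}i\'c settled types $D$, $E$ and $F$, and so obtained one statement \cite[Theorem 3.1]{BK} for all Cartan matrices of finite type. Later work treats parafermionic spaces \cite{BKP}, twisted affine Lie algebras \cite{OT} and admissible levels \cite{LM}. In all these papers the underlying Lie algebra is finite-dimensional.

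In this paper we remove the finite type hypothesis. Let $A=(a_{ij})$ be any symmetrizable generalized Cartan matrix. Its affinization $\gt$ is defined by the usual relations among the simple root currents, which involve a choice of the orders of locality $d_{ij}\geqslant 1$. We call the orders \emph{large} if $d_{ij}\geqslant\min\{|a_{ij}|,|a_{ji}|\}$ for all $i\neq j$. This is automatic in finite type. For untwisted affine $A$, large orders give the toroidal Lie algebras \cite{MRY}. The choice $d_{ij}=1$ comes from Drinfeld's relations for quantum affinizations, and the corresponding vertex algebras were studied by F. Kong \cite{Ko}. Let $\NN$ be the vacuum $\gt$-module of level $k$, let $\LL$ be its largest integrable quotient, and let $\nu_i$ be the integers which symmetrize $A$. In Section \ref{sec3} we define sets $\Bf_V$ of quasi-particle monomial vectors by explicit difference conditions. Our main result is the following.

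\begin{mainthm}
Let $A$ be symmetrizable, and let the orders $d_{ij}$ and the level $k$ be arbitrary positive integers.
\begin{enumerate}
\item[(a)] The set $\Bf_{\NN}$ is a basis of the principal subspace $W_{\NN}$.
\item[(b)] If $k\nu_i d_{ij}\geqslant |a_{ij}|$ for all $i\neq j$, then $\Bf_{\LL}$ is a basis of $W_{\LL}$. Otherwise $\LL=0$.
\end{enumerate}
\end{mainthm}

For $A$ of finite type this is \cite[Theorem 3.1]{BK}, and our proof treats all types at once. For large orders the difference conditions keep their finite type form. For other orders they do not. In particular, the basis for $\LL$ is then in general not obtained from the basis for $\NN$ by bounding the charges: the interaction of two quasi-particles itself depends on $k$.

The closest earlier results outside finite type are the bases of principal subspaces of lattice vertex algebras, due to M. Roitman \cite{R}, A. Milas and M. Penn \cite{MP}, and K. Kawasetsu \cite{Ka}. They correspond to symmetric $A$, large orders and level one. For symmetric $A$ and large orders, Georgiev's argument extends to higher levels with little change. Spaces of rational functions similar to ours occur as shuffle algebras in \cite{JN,MW,N}. We know of no earlier basis theorem for $W_{\LL}$ when $A$ is nonsymmetric of infinite type, or when the orders are not large.

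We work in the functional model of \cite{FS}. The spanning property follows from a relation of J. Lepowsky and M. Primc \cite{LP}. For large orders we prove linear independence by applying Georgiev's projection to a suitable lattice realization. For the remaining orders we first construct the required correlation functions, by a cohomological argument which reduces the problem to collisions of at most three points. We then build an integrable module from them.

The same proof gives presentations of the principal subspaces $W_{\LL}$; see Theorem \ref{thm_pres}. The character formulae are collected in Section \ref{sec7}.

\section{Preliminaries}

Let $A=(a_{ij})_{i,j=1}^l$ be a symmetrizable generalized Cartan matrix. Fix positive integers $\nu_i$ such that $a_{ij}\nu_j=a_{ji}\nu_i$. In finite type we take $\nu_i=2/\langle\alpha_i,\alpha_i\rangle$, the long roots having square length $2$. Fix also positive integers $d_{ij}=d_{ji}$ for $i\neq j$.

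The Lie algebra $\gt$ is generated by a central element $c$ and by elements $h_i(m)$ and $x_{\pm\alpha_i}(m)$, where $i=1,\ldots,l$ and $m\in\ZZ$. Write $x_{\pm\alpha_i}(z)=\sum_m x_{\pm\alpha_i}(m)z^{-m-1}$. The relations are
\begin{gather}
[h_i(m),h_j(n)]=m\,a_{ij}\nu_j\,\delta_{m+n,0}\,c,\qquad [h_i(m),x_{\pm\alpha_j}(n)]=\pm a_{ij}\,x_{\pm\alpha_j}(m+n),\label{rel1}\\
[x_{\alpha_i}(m),x_{-\alpha_j}(n)]=\delta_{ij}\bigl(h_i(m+n)+m\nu_i\delta_{m+n,0}\,c\bigr),\quad [x_{\pm\alpha_i}(m),x_{\pm\alpha_i}(n)]=0,\label{rel2}
\end{gather}
and, for $i\neq j$,
\begin{gather}
(\ad x_{\pm\alpha_i}(0))^{1-a_{ij}}\,x_{\pm\alpha_j}(n)=0,\label{serre}\\
(z-w)^{d_{ij}}[x_{\pm\alpha_i}(z),x_{\pm\alpha_j}(w)]=0.\label{loc}
\end{gather}
If $A$ is of finite type, $\gt$ is the untwisted affine Lie algebra without the degree operator. If $A$ is of untwisted affine type and the orders are large, $\gt$ is the toroidal Lie algebra \cite{MRY}. The algebra $\gt$ is graded by the root lattice $\bigoplus_i\ZZ\alpha_i$ and by \emph{energy}, a generator with argument $m$ having energy $-m$.

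Let $k$ be a positive integer and set
$$k_i=k\nu_i,\qquad\text{so that}\qquad a_{ij}k_j=a_{ji}k_i.$$
Let $\gt^{\geqslant0}$ be the subalgebra generated by $c$ and the generators with $m\geqslant0$. It maps to $\mathfrak g(A)[t]\oplus\CC c$, where $\mathfrak g(A)$ is the Kac--Moody algebra. Hence it has a module $\CC v$ on which $c$ acts by $k$ and the other generators act by zero. Put
$$\NN=U(\gt)\otimes_{U(\gt^{\geqslant0})}\CC v.$$
The generating series are mutually local. They are truncated on $v$, hence on every vector, so the module is restricted. The rule $x(m)\mapsto -m\,x(m-1)$ on the generators, with $c\mapsto 0$, defines a derivation of $\gt$ which preserves $\gt^{\geqslant 0}$. By the existence theorem \cite[Sect. 5.7]{LL}, $\NN$ is a vertex algebra with vacuum $v$.

The generators with a fixed index $i$ give an action of $\slh$ of level $k_i$. A restricted $\slh$-module of level $k_i$ is integrable if and only if $x_{\alpha_i}(z)^{k_i+1}=0$ on it, and it is then a direct sum of standard modules; see \cite{DLM} and \cite[Sect. 6.6]{LL}. We call a restricted $\gt$-module of level $k$ \emph{integrable} if this holds for every $i$. Let $\LL$ be the largest integrable quotient of $\NN$. It is the quotient by the vertex algebra ideal generated by the vectors $x_{\alpha_i}(-1)^{k_i+1}v$; cf. \cite{Ko}. In finite type it is the standard module. In general it need not be simple. Remark \ref{rem_loop} explains why the ordinary loop algebra of $\mathfrak g(A)$ cannot be used in place of $\gt$.

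\section{Quasi-particle bases of principal subspaces}\label{sec3}

\subsection{Quasi-particles}

Let $\nt\subset\gt$ be the subalgebra generated by all $x_{\alpha_i}(m)$. The \emph{principal subspace} of a quotient $V$ of $\NN$ is $W_V=U(\nt)v$. For $n\geqslant0$ put
$$x_{\pm n\alpha_i}(z)=x_{\pm\alpha_i}(z)^n=\sum_{m\in\ZZ}x_{\pm n\alpha_i}(m)z^{-m-n}.$$
This is the vertex operator of $x_{\pm\alpha_i}(-1)^nv$. Following \cite{G}, we call $x_{n\alpha_i}(m)$ a \emph{quasi-particle} of color $i$, charge $n$ and energy $-m$. We consider the monomials
\begin{equation}\label{mon}\tag{$m$}
b=b_l\cdots b_1,\qquad b_i=x_{n_{r_i,i}\alpha_i}(m_{r_i,i})\cdots x_{n_{1,i}\alpha_i}(m_{1,i}),
\end{equation}
where $r_i\geqslant0$ and $n_{1,i}\geqslant\cdots\geqslant n_{r_i,i}\geqslant1$. The $l$-tuple $\Cc$ of these partitions is the \emph{charge-type} of $b$. The tuple $\eta=(\eta_1,\ldots,\eta_l)$ of their sizes is its \emph{color-type}. We write $r_i^{(p)}$ for the number of parts of color $i$ which are at least $p$.

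\subsection{Quasi-particle bases for $\Lambda=k\Lambda_0$}

For $i\neq j$ define the \emph{interactions}
\begin{align}
\kappa^N_{ij}(n,n')&=\min\bigl\{|a_{ij}|n',\ |a_{ji}|n,\ d_{ij}nn'\bigr\},\notag\\
\kappa^L_{ij}(n,n')&=\min\bigl\{\kappa^N_{ij}(n,n'),\ |a_{ij}|n'-|a_{ji}|(k_i-n)+d_{ij}(k_i-n)(k_j-n')\bigr\}.\label{kappaL}
\end{align}
The first is defined for $n,n'\geqslant0$, and the second for $0\leqslant n\leqslant k_i$ and $0\leqslant n'\leqslant k_j$. Both satisfy $\kappa_{ij}(n,n')=\kappa_{ji}(n',n)$.

Let $\kappa=\kappa^N$ if $V=\NN$, and let $\kappa=\kappa^L$ if $V=\LL$. Consider the following conditions on \eqref{mon}, for all $i$ and $p$:
\begin{gather}
m_{p+1,i}\leqslant m_{p,i}-2n_{p,i}\qquad\text{whenever}\quad n_{p+1,i}=n_{p,i},\label{c1}\tag{$c_1$}\\
m_{p,i}\leqslant -n_{p,i}+\sum_{j<i}\sum_{q=1}^{r_j}\kappa_{ij}(n_{p,i},n_{q,j})-2(p-1)n_{p,i},\label{c2}\tag{$c_2$}\\
n_{p,i}\leqslant k_i.\label{c3}\tag{$c_3$}
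\end{gather}
Let $\Bf_{\NN}$ consist of the vectors $bv$ with $b$ satisfying \eqref{c1} and \eqref{c2}. Let $\Bf_{\LL}$ consist of the vectors $bv$ with $b$ satisfying \eqref{c1}, \eqref{c2} and \eqref{c3}.

\begin{thm}\label{thm_main}
Let $A$ be symmetrizable, and let the orders $d_{ij}$ and the level $k$ be arbitrary positive integers.
\begin{enumerate}
\item[(a)] The set $\Bf_{\NN}$ is a basis of $W_{\NN}$.
\item[(b)] The set $\Bf_{\LL}$ is a basis of $W_{\LL}$ if
\begin{equation}\label{nonzero}
k_i\,d_{ij}\geqslant|a_{ij}|\qquad\text{for all }i\neq j.
\end{equation}
If \eqref{nonzero} fails, then $\LL=0$.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{sec5} and \ref{sec6}.

Suppose that the orders are large. Then \eqref{nonzero} holds, and $d_{ij}nn'\geqslant\min\{|a_{ij}|n',|a_{ji}|n\}$ for all integers $n,n'\geqslant0$. Applying this to $(n,n')$ and to $(k_i-n,k_j-n')$ we get
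\begin{equation}\label{large}
\kappa^L_{ij}(n,n')=\kappa^N_{ij}(n,n')=\min\{|a_{ij}|n',\,|a_{ji}|n\}.
\end{equation}
In finite type, with the labelling of \cite{BK}, our conditions are therefore those of \cite[Theorem 3.1]{BK}.

\begin{rem}\label{rem_small}
If $d_{ij}<\min\{|a_{ij}|,|a_{ji}|\}$, then $\kappa^L_{ij}(k_i-1,k_j-1)<\kappa^N_{ij}(k_i-1,k_j-1)$ for all large $k$. For example, let $A$ be of type $A_1^{(1)}$, with $\nu_1=\nu_2=d_{12}=1$. Then $L(\Lambda_0)=0$, and for $k=3$ we have $\kappa^L_{12}(2,2)=3$ while $\kappa^N_{12}(2,2)=4$.
\end{rem}

\section{Presentations of the principal subspaces $W_{\LL}$}

The space $W_{\NN}$ is the vertex subalgebra of $\NN$ generated by the vectors $x_{\alpha_i}(-1)v$. Let $I_{\LL}$ be its ideal generated by
\begin{gather}
x_{\alpha_i}(-1)^{k_i+1}v,\qquad i=1,\ldots,l,\label{p1}\\
x_{n\alpha_i}(m)\,x_{\alpha_j}(-1)^{n'}v,\qquad i\neq j,\quad m+n>\kappa^L_{ij}(n,n'),\label{p2}
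\end{gather}
where $1\leqslant n\leqslant k_i$ and $1\leqslant n'\leqslant k_j$.

\begin{thm}\label{thm_pres}
If \eqref{nonzero} holds, then $W_{\LL}\cong W_{\NN}/I_{\LL}$. If the orders are large, the vectors \eqref{p1} alone generate $I_{\LL}$.
\end{thm}

In finite type this is the vertex algebra form of \cite[Theorem 4.1]{BK}. By Theorem \ref{thm_main} and Remark \ref{rem_small}, the vectors \eqref{p2} cannot be omitted in general. The proof is given in Section \ref{sec63}.

\section{Spanning sets and the case of large orders}\label{sec5}

\subsection{Linear order and correlation functions}\label{sec51}

Let $V=\NN$ or $V=\LL$, and assume \eqref{nonzero} in the second case. Extend the corresponding interaction $\kappa$ by
$$\kappa_{ii}(n,n')=-2\min\{n,n'\}.$$
A charge-type is \emph{allowed} if $V=\NN$ or if it satisfies \eqref{c3}. Number the parts of a charge-type $\Cc$ by $s=1,\ldots,M$, reading \eqref{mon} from right to left, and denote their colors and charges by $i_s$ and $n_s$. We order the charge-types of a given color-type lexicographically by $(n_1,n_2,\ldots)$. Put
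\begin{equation}\label{Delta}
\Delta_\Cc=\prod_{s>t}(z_s-z_t)^{-\kappa_{i_si_t}(n_s,n_t)}.
\end{equation}
Let $R_\Cc$ be the ring of polynomials in $z_1,\ldots,z_M$ invariant under the permutations which preserve colors and charges.

For a color-type $\eta$ take $\eta_i$ variables of color $i$ for each $i$. Consider rational functions $f$ which are symmetric in the variables of each color and have poles only where two variables of different colors coincide. Let $f_\Cc(z_1,\ldots,z_M)$ be obtained from $f$ by setting $n_s$ variables of color $i_s$ equal to $z_s$, for every $s$. Let $\Fc_\kappa$ be the direct sum over $\eta$ of the spaces of those $f$ for which
\begin{itemize}
\item $f_\Cc=0$ if $\Cc$ is not allowed;
\item if $\Cc$ is allowed and $i_s\neq i_t$, then $f_\Cc$ has a pole of order at most $\kappa_{i_si_t}(n_s,n_t)$ along $z_s=z_t$.
\end{itemize}
This space is graded by color-type and degree, with finite-dimensional components. The \emph{leading term} of a function $f\neq0$ is $f_\Cc$, where $\Cc$ is the greatest charge-type with $f_\Cc\neq0$. The next two lemmas follow the method of \cite{FS}.

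\begin{lem}\label{lem_lead}
The leading term $f_\Cc$ of a function $f\in\Fc_\kappa$ belongs to $\Delta_\Cc R_\Cc$.
\end{lem}

\begin{proof}
Let $s,t$ be two parts of the same color with $n_s\geqslant n_t$. We must show that $f_\Cc$ is divisible by $(z_s-z_t)^{2n_t}$. Specialize $f$ as before, but leave the variables $y_1,\ldots,y_{n_t}$ of the part $t$ free, and call the result $g$. Its restriction to $y_1=z_s$ is $f_{\Cc'}$ for some $\Cc'>\Cc$, so it vanishes. By symmetry, $\partial f_{\Cc'}/\partial z_s$ is $n_s+1$ times the restriction of $\partial g/\partial y_1$, which therefore vanishes too. Hence $g$ is divisible by $\prod_p(y_p-z_s)^2$. Now set all $y_p=z_t$.
\end{proof}

Call a subspace of $\Fc_\kappa$ \emph{full} if, for every allowed $\Cc$, each nonzero element of $\Delta_\Cc R_\Cc$ is the leading term of one of its functions. By Lemma \ref{lem_lead} and induction on $\Cc$, a full subspace equals $\Fc_\kappa$.

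Let $W_V^*$ be the graded dual of $W_V$. For homogeneous $\xi\in W_V^*$, locality shows that the series $\xi(x_{\alpha_{j_1}}(y_1)x_{\alpha_{j_2}}(y_2)\cdots v)$, for all orderings of the factors, are expansions of one rational function $f$ of the kind considered above. This function determines $\xi$, and we identify the two. The expansion of $f_\Cc$ for $|z_M|>\cdots>|z_1|$ is
$$\xi\bigl(x_{n_M\alpha_{i_M}}(z_M)\cdots x_{n_1\alpha_{i_1}}(z_1)v\bigr).$$

\begin{lem}\label{lem_basis}
If $W_V^*\subset\Fc_\kappa$, then $\Bf_V$ spans $W_V$. If in addition $W_V^*$ is full, then $\Bf_V$ is a basis.
\end{lem}

\begin{proof}
Number the arguments $m_s$ in \eqref{mon} in the same way as the parts. Conditions \eqref{c1} and \eqref{c2} say that
\begin{equation}\label{slack}
m_s=-n_s+\sum_{t<s}\kappa_{i_si_t}(n_s,n_t)-\rho_s,
\end{equation}
where $\rho_s\geqslant0$, and $\rho_s\leqslant\rho_{s+1}$ whenever the parts $s$ and $s+1$ have equal color and charge.

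Let $\xi\neq0$ have leading term $\Delta_\Cc P$. Order the monomials lexicographically, comparing the exponents of $z_1$ first, and let $z^\rho$ be the smallest monomial of $P$. Since $P\in R_\Cc$, the sequence $\rho$ has the properties just stated. The smallest monomial in the expansion of $\Delta_\Cc P$ is $\prod_s z_s^{-m_s-n_s}$, with $m_s$ given by \eqref{slack}. Thus $\xi$ does not vanish on $\Bf_V$, which proves the first claim.

The number of such sequences $\rho$ with a given sum is the dimension of the corresponding homogeneous component of $R_\Cc$. So if $W_V^*$ is full, the number of monomials of each color-type and energy equals the dimension of that component of $W_V$.
\end{proof}

\subsection{Operators $e_i$}\label{sec52}

For mutually local fields $\phi,\psi$ on a module $V$, let $o(\phi,\psi)$ be the infimum of the integers $r$ such that
$$(z-w)^r\phi(z)\psi(w)\in\Hom\bigl(V,V[[z,w]][z^{-1},w^{-1}]\bigr).$$
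Negative powers of $z-w$ are expanded in $w/z$. This pole order is symmetric in $\phi$ and $\psi$. For $r\geqslant0$, we have $o(\phi,\psi)\leqslant r$ if and only if $(z-w)^r[\phi(z),\psi(w)]=0$.

Now let $V$ be any integrable module of level $k$, and put
$$E_i^\pm(z)=\exp\Bigl(-\sum_{\pm m>0}\frac{h_i(m)}{m}z^{-m}\Bigr).$$
There is an invertible operator $e_i$ on $V$ such that
\begin{equation}\label{LP}
\frac{x_{n\alpha_i}(z)}{n!}=E_i^-(z)\,\frac{x_{-\bar n\alpha_i}(z)}{\bar n!}\,E_i^+(z)\,e_i\,z^{h_i(0)+2\bar n}\qquad\text{for}\quad n+\bar n=k_i.
\end{equation}
This is the relation of Lepowsky and Primc \cite{LP}. On the level one $\slh$-modules it is the Frenkel--Kac formula, with $e_i$ the translation by $\alpha_i$. Multiplying these formulae gives \eqref{LP} on tensor products of $k_i$ such modules. The cases $\bar n=0$ and $n=0$ show that $e_i^{\pm1}$ preserve submodules. Hence \eqref{LP} holds on all standard $\slh$-modules of level $k_i$, and so on $V$.

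By \eqref{rel1} and the case $\bar n=0$, the operator $e_i$ commutes with $h_j(m)$ for $m\neq0$, and $[h_j(0),e_i]=a_{ji}k_i\,e_i$.

\begin{lem}\label{lem_e}
Let $\phi=x_{\pm n'\alpha_j}$ and $\mu=\pm n'a_{ij}$. For $n+\bar n=k_i$ we have
$$e_i\,\phi(w)\,e_i^{-1}=(-w)^{-\mu}\phi(w)\qquad\text{and}\qquad o(x_{n\alpha_i},\phi)=o(x_{-\bar n\alpha_i},\phi)-\mu.$$
Moreover, $e_ie_j=\pm e_je_i$.
\end{lem}

\begin{proof}
Put $X_i(z)=x_{k_i\alpha_i}(z)/k_i!$. Since $[h_i(m),\phi(w)]=\mu w^m\phi(w)$, relation \eqref{LP} gives
\begin{align*}
X_i(z)\phi(w)&=(z-w)^\mu\,E_i^-(z)\,e_i\phi(w)\,E_i^+(z)z^{h_i(0)},\\
\phi(w)X_i(z)&=(1-z/w)^\mu\,E_i^-(z)\,\phi(w)e_i\,E_i^+(z)z^{h_i(0)}.
\end{align*}
The left hand sides agree after multiplication by a power of $z-w$. This proves the first formula. Using it, we find that $x_{n\alpha_i}(z)\phi(w)$ is a nonzero scalar multiple of
$$(z-w)^\mu w^{-\mu}\,E_i^-(z)\,x_{-\bar n\alpha_i}(z)\phi(w)\,E_i^+(z)\,e_i\,z^{h_i(0)+2\bar n}.$$
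The outer factors and their inverses preserve the truncation condition in the definition of $o$, so the second formula follows. The first formula for $\phi=X_j$, together with $a_{ij}k_j=a_{ji}k_i$, gives the last claim.
\end{proof}

Let $i\neq j$, $\bar n=k_i-n$ and $\bar n'=k_j-n'$. Applying the lemma for $i$ and then for $j$, we obtain
\begin{equation}\label{transfer}
\begin{split}
o(x_{n\alpha_i},x_{n'\alpha_j})&=o(x_{-\bar n\alpha_i},x_{n'\alpha_j})+|a_{ij}|n'\\
&=o(x_{-\bar n\alpha_i},x_{-\bar n'\alpha_j})+|a_{ij}|n'-|a_{ji}|\bar n.
\end{split}
\end{equation}

\begin{rem}\label{rem_loop}
By \eqref{LP}, the vector $e_1^{\gamma_1}\cdots e_l^{\gamma_l}v\in\LL$ has degree $\sum_i\gamma_ik_i\alpha_i$ and energy $\frac k2\sum_{i,j}a_{ij}\nu_j\gamma_i\gamma_j$. It is nonzero in every nonzero quotient. If $A$ is not of finite type, this energy is nonpositive for some $\gamma\neq0$. The vacuum module of $\mathfrak g(A)\otimes\CC[t^{\pm1}]\oplus\CC c$ contains no such vector. Hence it has no nonzero integrable quotient of level $k$.
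\end{rem}

\subsection{The sets $\Bf_V$ span}\label{sec53}

Let $i\neq j$. By \eqref{rel2} and \eqref{loc}, on every restricted module we have
\begin{equation}\label{easy}
o(x_{-n\alpha_i},x_{n'\alpha_j})\leqslant0\qquad\text{and}\qquad o(x_{\pm n\alpha_i},x_{\pm n'\alpha_j})\leqslant d_{ij}nn'.
\end{equation}

Suppose that $\LL\neq0$. Then $x_{\alpha_j}(w)\neq0$ on it, because the level is positive. The first equality in \eqref{transfer} gives $o(x_{k_i\alpha_i},x_{\alpha_j})=|a_{ij}|$, so \eqref{easy} implies \eqref{nonzero}. This proves the last assertion of Theorem \ref{thm_main}. Furthermore, \eqref{transfer}, \eqref{easy} and the symmetry in $i$ and $j$ bound $o(x_{n\alpha_i},x_{n'\alpha_j})$ by each of the four terms which define $\kappa^L_{ij}(n,n')$. Therefore $W_{\LL}^*\subset\Fc_{\kappa^L}$.

Next, consider $u=x_{\alpha_j}(-1)^{n'}v\in\NN$ and put $\lambda=|a_{ij}|n'$. The vector $u$ has $h_i(0)$-weight $-\lambda$. It is killed by $x_{-\alpha_i}(m)$ for $m\geqslant0$, by $h_i(m)$ for $m>0$ and, due to \eqref{serre}, by $x_{\alpha_i}(0)^{\lambda+1}$. For such a vector, Garland's identity \cite[Lemma 1.3]{CP} reads
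$$\frac{x_{-\alpha_i}(1)^s}{s!}\,\frac{x_{\alpha_i}(0)^{r+s}}{(r+s)!}\,u=\frac{(-1)^s}{r!}\sum_{\substack{m_1,\ldots,m_r\geqslant0\\ m_1+\cdots+m_r=s}}x_{\alpha_i}(m_1)\cdots x_{\alpha_i}(m_r)\,u.$$
So the sum on the right vanishes for $r+s>\lambda$. This means that every power of the singular part of $x_{\alpha_i}(z)$, applied to $u$, has a pole of order at most $\lambda$. The same then holds for $x_{n\alpha_i}(z)u$. By the commutator formula, $o(x_{n\alpha_i},x_{n'\alpha_j})\leqslant|a_{ij}|n'$ on $\NN$. With the symmetric bound and \eqref{easy}, this gives $W_{\NN}^*\subset\Fc_{\kappa^N}$.

By Lemma \ref{lem_basis}, the set $\Bf_V$ spans $W_V$ in both cases.

\subsection{Linear independence of $\Bf_{\LL}$ for large orders}\label{sec54}

We shall use the following fact twice.

\begin{lem}\label{lem_sets}
Let $C_1,C_2,\ldots$ be subsets of a finite set whose sizes form a partition $(r^{(1)},r^{(2)},\ldots)$, and let $n_s$ be the number of these subsets which contain $s$. The partition formed by the $n_s$ is lexicographically at most the conjugate of $(r^{(p)})$. Equality holds if and only if $C_1\supset C_2\supset\cdots$.
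\end{lem}

\begin{proof}
List the elements by decreasing $n_s$. The sum of the first $j$ numbers $n_s$ is at most $\sum_p\min\{j,r^{(p)}\}$. Equality holds for all $j$ exactly when each $C_p$ is an initial segment of the list.
\end{proof}

Assume that the orders are large. For $1\leqslant p\leqslant k_i$ let $I_{i,p}=[(p-1)/\nu_i,\,p/\nu_i]\subset[0,k]$. Let $\Gamma$ be the lattice with basis $\beta_{i,p}$ and symmetric form
$$\langle\beta_{i,p},\beta_{j,q}\rangle=a_{ij}\nu_j\cdot\operatorname{length}(I_{i,p}\cap I_{j,q}).$$
The form is integral, since the lengths lie in $\nu_i^{-1}\ZZ+\nu_j^{-1}\ZZ$. It satisfies
$$\langle\beta_{i,p},\beta_{i,q}\rangle=2\delta_{pq},\qquad \sum_p\langle\beta_{i,p},\beta_{j,q}\rangle=a_{ij},\qquad -d_{ij}\leqslant\langle\beta_{i,p},\beta_{j,q}\rangle\leqslant0\quad(i\neq j).$$
Embed $\Gamma$ in a nondegenerate even lattice. In the associated lattice vertex algebra \cite[Sects. 6.4, 6.5]{LL} put
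$$x_{\pm\alpha_i}(z)=\sum_{p=1}^{k_i}Y(e^{\pm\beta_{i,p}},z),\qquad h_i(m)=\sum_{p=1}^{k_i}\beta_{i,p}(m),$$
where $e^{\pm\beta_{i,p}}$ are normalized as Chevalley generators.

For fixed $i$ this is a sum of $k_i$ commuting integrable actions of $\slh$ of level one. Relations \eqref{rel1}, \eqref{rel2} and \eqref{loc} follow from the displayed properties of the form. For $j\neq i$, the vector $\sum_qe^{\pm\beta_{j,q}}$ has $h_i(0)$-weight $\pm a_{ij}$ and is killed by $x_{\mp\alpha_i}(0)$. By integrability it is killed by $x_{\pm\alpha_i}(0)^{1-a_{ij}}$, which gives \eqref{serre}. So the vacuum generates a quotient of $\LL$, and the homogeneous functionals on the lattice vertex algebra define elements of $W_{\LL}^*$.

We now use the projection of \cite{G}. Fix an allowed $\Cc$ and put $\beta=\sum_{i,p}r_i^{(p)}\beta_{i,p}$. Let $\xi$ lie in the graded dual of the Fock space over $e^\beta$, extended by zero, and let $f$ be its rational function. We have
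$$x_{n\alpha_i}(z)=n!\sum_{p_1<\cdots<p_n}Y(e^{\beta_{i,p_1}},z)\cdots Y(e^{\beta_{i,p_n}},z).$$
Only the terms in which each $\beta_{i,p}$ occurs $r_i^{(p)}$ times contribute to $f_{\Cc'}$. By Lemma \ref{lem_sets}, $f_{\Cc'}=0$ for $\Cc'>\Cc$. For $\Cc'=\Cc$ there is a single term, in which the part $s$ carries $\gamma_s=\beta_{i_s,1}+\cdots+\beta_{i_s,n_s}$. By \eqref{large},
$$\langle\gamma_s,\gamma_t\rangle=a_{i_si_t}\nu_{i_t}\min\{n_s/\nu_{i_s},\,n_t/\nu_{i_t}\}=-\kappa_{i_si_t}(n_s,n_t).$$
Hence $f_\Cc$ is a nonzero scalar multiple of
$$\Delta_\Cc\cdot\xi\Bigl(\exp\Bigl(\sum_{i,p}\sum_{m>0}\frac{\beta_{i,p}(-m)}{m}\sum_{s:\ i_s=i,\ n_s\geqslant p}z_s^m\Bigr)e^\beta\Bigr).$$
As $\xi$ varies, the second factor runs over all polynomials in the inner power sums, and these generate $R_\Cc$. Thus $W_{\LL}^*$ is full. This proves Theorem \ref{thm_main}(b) for large orders.

\section{Proof of Theorems \ref{thm_main} and \ref{thm_pres} for arbitrary orders}\label{sec6}

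In Sections \ref{sec61} and \ref{sec62} we assume \eqref{nonzero} and write $\kappa=\kappa^L$. For $i\neq j$, each of the four terms which define $\kappa_{ij}(n,n')$ is affine in $n$ and affine in $n'$. Hence $\kappa_{ij}$ is concave in each variable. By \eqref{nonzero}, we also have
\begin{equation}\label{boundary}
\kappa_{ij}(0,n')=0\qquad\text{and}\qquad\kappa_{ij}(k_i,n')=-a_{ij}n'\qquad\text{for all }i,j.
\end{equation}
In particular, $\kappa_{ij}\geqslant0$ for $i\neq j$.

\subsection{Functions with a prescribed leading term}\label{sec61}

\begin{pro}\label{pro_full}
The space $\Fc_\kappa$ is full.
\end{pro}

The conditions which define $\Fc_\kappa$ are imposed on diagonals of high codimension. We introduce auxiliary variables which replace them by conditions in codimension one. The idea is suggested by the description of Coulomb branches in \cite{BFN}, and the congruences \eqref{GKM} below are of the kind studied in \cite{GKM}. No results of these papers are needed.

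\begin{proof}
Fix a color-type $\eta$. Let $\Sigma=\{1,\ldots,\eta_1+\cdots+\eta_l\}$, with colors $i_1\leqslant i_2\leqslant\cdots$ such that color $i$ occurs $\eta_i$ times. Let $R=\CC[z_s:s\in\Sigma]$. Let $\Nc$ be the set of integer vectors $\nn=(n_s)_{s\in\Sigma}$ with $0\leqslant n_s\leqslant k_{i_s}$ whose entries of color $i$ sum to $\eta_i$. The nonzero entries of $\nn$ determine an allowed charge-type. We order $\Nc$ first by charge-type and then lexicographically. Define $\Delta_\nn$ by formula \eqref{Delta}, and put
$$\pi_\nn=\prod_{s<t,\ i_s=i_t,\ n_s<n_t}(z_s-z_t).$$

Let $u_s$, $s\in\Sigma$, and $\tau$ be new variables. Let $\Ac$ be the $R$-module of all sums $G=\sum_{\nn\in\Nc}G_\nn(z)\,u^\nn$ with rational coefficients such that
\begin{itemize}
\item[(A1)] $G_\nn\prod_{i_s>i_t}(z_s-z_t)^{\kappa_{i_si_t}(n_s,n_t)}\in R$ for all $\nn$;
\item[(A2)] if $s\neq t$ have the same color, then $G$ has no pole along $z_s=z_t$ after the substitution $u_s\mapsto u_s+\tau/(z_s-z_t)$, $u_t\mapsto u_t-\tau/(z_s-z_t)$.
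\end{itemize}
The coefficient of $\tau$ in (A2) shows that
\begin{equation}\label{merge}
(\partial_{u_s}-\partial_{u_t})G=0\qquad\text{on }z_s=z_t.
\end{equation}

\emph{Step 1: the top coefficients.} Suppose that all terms of $G\in\Ac$ have charge-type at most $\Cc$. For $\nn$ of charge-type $\Cc$ put $Q_\nn=G_\nn/\Delta_\nn$. We claim that
\begin{equation}\label{GKM}
Q_\nn\in R\qquad\text{and}\qquad Q_\nn\equiv Q_{(st)\nn}\pmod{z_s-z_t}\quad\text{whenever }i_s=i_t,
\end{equation}
where $(st)$ is the transposition.

Fix $s\neq t$ of the same color and let $m=\min\{n_s,n_t\}$. Collect the terms of $G$ whose exponents agree with $\nn$ outside $s$ and $t$. Their sum satisfies (A2) for this pair. It equals $(u_su_t)^mH(u_s,u_t)$ times a monomial in the other variables, for some binary form $H$, because more unequal exponents would give a greater charge-type. After the substitution, $u_su_t$ has a pole of order exactly $2$. Hence $H'=(z_s-z_t)^{-2m}H$ satisfies (A2). So $H'$ is regular along $z_s=z_t$, and by \eqref{merge} its restriction there is a multiple of a power of $u_s+u_t$. Its two extreme coefficients therefore agree on $z_s=z_t$. Since $\Delta_\nn/\Delta_{(st)\nn}=1$ on this hyperplane, this and (A1) prove \eqref{GKM}.

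In any family satisfying \eqref{GKM}, the nonzero member $Q_\nn$ with the greatest index is divisible by $\pi_\nn$, because each factor of $\pi_\nn$ corresponds to a transposition which increases $\nn$. Let $\Ac_{\leqslant\nn}$ and $\Ac_{<\nn}$ be the submodules of $\Ac$ with all exponents $\leqslant\nn$ and $<\nn$ respectively. We obtain an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Ac_{<\nn}\longrightarrow\Ac_{\leqslant\nn}\xrightarrow{\ \sigma_\nn\ }R,\qquad\sigma_\nn(G)=\frac{G_\nn}{\Delta_\nn\pi_\nn}.
\end{equation}

\emph{Step 2: local surjectivity.} Let $\Omega\subset\CC^\Sigma$ be the open set of points with no four equal coordinates. Given $\nn\in\Nc$ and $\zeta\in\Omega$, we construct $G\in\Ac_{\leqslant\nn}$ such that $\sigma_\nn(G)$ does not vanish at $\zeta$.

Split $\Sigma$ into blocks according to the values of $\zeta_s$. A block $B$ has at most three elements, so at most one color is repeated in it. Write $B=B'\sqcup B''$, where $B'$ consists of all its elements of some color $i$ and the elements of $B''$ have distinct colors. Put $C_p=\{s\in B':n_s\geqslant p\}$ for $p\geqslant1$.

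For $C\subset B'$ and $s\in B'$ with $n_s=p-1$, let $g_{s,C}(X)$ be the Euclidean quotient of $\prod_{t\in C}(X-z_t)$ by $\prod_{t\in C_p,\,t<s}(X-z_t)$. Let $\varphi_p(C)$ be the product of the values $g_{s,C}(z_s)$ over all such $s$. For $C_p\neq\emptyset$ define
$$T_p=\sum_{\substack{C\subset B'\\|C|=|C_p|}}\varphi_p(C)\prod_{\substack{s,t\in C\\ s<t}}(z_s-z_t)^2\prod_{s\in C}\Bigl(u_s\prod_{t\in B''}(z_s-z_t)^{\kappa_{ii_t}(p-1,n_t)-\kappa_{ii_t}(p,n_t)}\Bigr),$$
and put
$$G_B=\prod_{p:\ C_p\neq\emptyset}T_p\ \prod_{t\in B''}u_t^{n_t}\prod_{\substack{s,t\in B''\\ s>t}}(z_s-z_t)^{-\kappa_{i_si_t}(n_s,n_t)}.$$

Each $T_p$ satisfies (A2) for $s,t\in B'$. Indeed, the terms with $s,t\in C$ contain $(z_s-z_t)^2$, and the terms in which $C$ contains exactly one of $s,t$ form pairs whose coefficients agree on $z_s=z_t$. Hence $G_B$ satisfies (A2) for these pairs.

A term of $G_B$ is given by a choice of subsets $C'_p$, one for each factor $T_p$. Its exponent at $s\in B'$ is the number $n'_s\leqslant k_i$ of these subsets which contain $s$. For $t\in B''$, its pole order along $z_s=z_t$ is at most a sum of $n'_s$ increments $\kappa_{ii_t}(p,n_t)-\kappa_{ii_t}(p-1,n_t)$ with distinct $p$. By concavity and \eqref{boundary}, this sum is at most $\kappa_{ii_t}(n'_s,n_t)$. So $G_B$ satisfies (A1).

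Next we find the greatest exponent of $G_B$. If the $C'_p$ are not nested, then $(n'_s)_{s\in B'}$ forms a smaller partition than $(n_s)_{s\in B'}$, by Lemma \ref{lem_sets}. If they are nested, then $C'_p=\{s:n'_s\geqslant p\}$ and $(n'_s)$ is a permutation of $(n_s)$. Suppose that it is lexicographically greater, with the first difference at $s$, and take $p=n_s+1$. Then $C'_p$ contains $s$ and agrees with $C_p$ below $s$. Thus $g_{s,C'_p}(z_s)=0$ and the term vanishes. Finally, the choice $C'_p=C_p$ gives $\prod_{s\in B}u_s^{n_s}$. Up to sign, its coefficient is the product of those factors of $\Delta_\nn\pi_\nn$ which have both indices in $B$.

Let $G$ be the product of all $G_B$ and of a high power of $\prod_{\zeta_s\neq\zeta_t}(z_s-z_t)$. The last factor ensures (A2) for pairs from different blocks, so $G\in\Ac$. The lexicographic order on partitions is strictly compatible with unions of parts, so the greatest exponent of $G$ is $\nn$. Up to sign, $\sigma_\nn(G)$ is a product of powers of differences $z_s-z_t$ with $\zeta_s\neq\zeta_t$. Hence it does not vanish at $\zeta$.

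\emph{Step 3: global surjectivity.} Regard the modules in \eqref{seq} as coherent sheaves on $\CC^\Sigma$. By Step 2, $\sigma_\nn$ is a surjection of sheaves on $\Omega$. The complement of $\Omega$ is empty or has codimension $3$, so $H^1(\Omega,\mathcal O)=0$ by the depth criterion for the vanishing of local cohomology. Induction on $\nn$ now gives $H^1(\Omega,\Ac_{<\nn})=0$. Therefore $\Ac_{\leqslant\nn}$ has a section $G$ over $\Omega$ with $\sigma_\nn(G)=1$.

Conditions (A1) and (A2) only bound pole orders along irreducible hypersurfaces, and every such hypersurface meets $\Omega$. So $G$ belongs to the module $\Ac_{\leqslant\nn}$. Thus the map $\sigma_\nn$ in \eqref{seq} is onto.

\emph{Step 4: return to $\Fc_\kappa$.} Let $\Cc$ be allowed and $0\neq P\in R_\Cc$. For $\nn$ of charge-type $\Cc$, let $P_\nn$ be $P$ evaluated at the variables $z_s$ with $n_s>0$, matching colors and charges. The family $(P_\nn)$ satisfies \eqref{GKM}. By Steps 1 and 3 and descending induction on $\nn$, there is $G\in\Ac$ with all terms of charge-type at most $\Cc$ and with $G_\nn=\Delta_\nn P_\nn$ for all $\nn$ of charge-type $\Cc$. Average $G$ over the color preserving permutations of the pairs $(z_s,u_s)$. This keeps all these properties, and it makes $f=G_{(1,\ldots,1)}$ symmetric in each color.

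To compute $f_{\Cc'}$, split $\Sigma$ into groups according to the parts $n'_1,n'_2,\ldots$ of $\Cc'$, and equate the variables $z_s$ in each group. By \eqref{merge}, $G$ becomes a polynomial in the sums of the $u_s$ over the groups. Let $\nn'$ be the vector which has the size of each group at one of its elements and zero elsewhere. Comparing coefficients, we see that $f_{\Cc'}$ is $n'_1!\,n'_2!\cdots$ times the restriction of $G_{\nn'}$, where $G_{\nn'}=0$ if $\Cc'$ is not allowed. By (A1) and \eqref{boundary}, $f$ belongs to $\Fc_\kappa$. Its leading term is a nonzero multiple of $\Delta_\Cc P$.
\end{proof}

\subsection{Construction of an integrable module}\label{sec62}

It remains to show that all of $\Fc_\kappa$ comes from $\LL$. Choose large orders $d'_{ij}\geqslant d_{ij}$. Denote the corresponding Lie algebra, integrable vacuum module, principal subspace and interaction by $\gt'$, $L'$, $W'$ and $\kappa'$. By Section \ref{sec54}, we have $W'^*=\Fc_{\kappa'}\supset\Fc_\kappa$. Let $J\subset W'$ be the annihilator of $\Fc_\kappa$.

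\begin{lem}\label{lem_J}
We have $x_{\alpha_i}(m)J\subset J$ and $e_iW'\subset W'$. A vector $u\in W'$ lies in $J$ if and only if $e_iu$ does.
\end{lem}

\begin{proof}
The transpose of $x_{\alpha_i}(m)$ takes a coefficient in the expansion of $f$ as one variable tends to infinity. This preserves the conditions defining $\Fc_\kappa$, which proves the first claim.

By \eqref{LP}, $e_iv=x_{\alpha_i}(-1)^{k_i}v/k_i!$. So Lemma \ref{lem_e} shows that $e_iW'\subset W'$, and that the transpose of $e_i$ is
$$(e_i^*f)(y)=\frac1{k_i!}\prod_s(-y_s)^{-a_{ij_s}}\,f(y,0,\ldots,0).$$
Here $j_s$ is the color of $y_s$, and $k_i$ variables of color $i$ are set to zero. This operator on $\Fc_{\kappa'}$ preserves the bounds on pole orders, so $e_i^*\Fc_\kappa\subset\Fc_\kappa$.

Let $\Cc^+$ be obtained from $\Cc$ by adding a part of color $i$ and charge $k_i$, with variable $z$. The map $\Cc\mapsto\Cc^+$ preserves the order. Every $P\in R_\Cc$ is the value at $z=0$ of some $P^+\in R_{\Cc^+}$. For allowed $\Cc$ and $P\neq0$, Proposition \ref{pro_full} gives $f\in\Fc_\kappa$ with leading term $\Delta_{\Cc^+}P^+$. By \eqref{boundary}, the leading term of $e_i^*f$ is a nonzero multiple of $\Delta_\Cc P$. Thus $e_i^*\Fc_\kappa$ is full, so it equals $\Fc_\kappa$. This implies the last claim.
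\end{proof}

The next lemma is a form of the semi-infinite construction of \cite{FS}.

\begin{lem}\label{lem_sub}
A subspace $S\subset L'$ which is stable under all $h_i(0)$, $x_{\alpha_i}(m)$ and $e_i^{\pm1}$ is a $\gt'$-submodule.
\end{lem}

\begin{proof}
Let $u\in S$ have $h_i(0)$-weight $\lambda$, and put $p_m=z_1^m+\cdots+z_r^m$. With $X_i(z)=x_{k_i\alpha_i}(z)/k_i!$ as before, \eqref{LP} gives
$$e_i^{-r}X_i(z_1)\cdots X_i(z_r)u=\prod_{s<t}(z_s-z_t)^{2k_i}\prod_sz_s^\lambda\cdot F,$$
where
$$F=\exp\Bigl(\sum_{m>0}\frac{h_i(-m)}mp_m\Bigr)\exp\Bigl(-\sum_{m>0}\frac{h_i(m)}mp_{-m}\Bigr)u.$$
Hence $F$ vanishes modulo $S$. Fix $m\neq0$. The component of $F$ of degree $-m$ is a polynomial, independent of $r$, in finitely many power sums. These are algebraically independent for large $r$. So the coefficient $-h_i(m)u/m$ of $p_{-m}$ lies in $S$. Relation \eqref{LP} with $\bar n=1$ now shows that $S$ is stable under all $x_{-\alpha_i}(m)$.
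\end{proof}

Put $e=e_1\cdots e_l$ and consider the increasing unions
$$\widehat W=\bigcup_{r\geqslant0}e^{-r}W'\qquad\text{and}\qquad\widehat J=\bigcup_{r\geqslant0}e^{-r}J.$$
By Lemmas \ref{lem_e}, \ref{lem_J} and \ref{lem_sub}, both are submodules of $L'$. In particular, $\widehat W=L'$. By Lemma \ref{lem_J}, $\widehat J\cap W'=J$. So $V=L'/\widehat J$ is an integrable $\gt'$-module whose principal subspace is $W'/J$, with graded dual $\Fc_\kappa$.

For $i\neq j$, the coefficients of
$$(z-w)^{\kappa_{ij}(n,n')}\,[x_{n\alpha_i}(z),x_{n'\alpha_j}(w)]$$
map $W'$ into $J$. Indeed, after pairing with an element of $\Fc_\kappa$, the two orders of the factors give expansions of the same rational function, which has no pole along $z=w$. Conjugation by $e$ multiplies this expression by a monomial in $z$ and $w$. Since $\widehat W=L'$, the expression vanishes on $V$. In other words,
$$o(x_{n\alpha_i},x_{n'\alpha_j})\leqslant\kappa_{ij}(n,n')\qquad\text{on }V.$$
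For $n=n'=1$ this gives $o(x_{\alpha_i},x_{\alpha_j})\leqslant d_{ij}$. For $n=k_i-1$ and $n'=k_j-1$, together with \eqref{transfer} and the last term of \eqref{kappaL}, it gives $o(x_{-\alpha_i},x_{-\alpha_j})\leqslant d_{ij}$.

Thus \eqref{loc} holds on $V$, and $V$ is a quotient of $\LL$. It follows that $W_{\LL}^*\supset\Fc_\kappa$. By Section \ref{sec53},
\begin{equation}\label{dual}
W_{\LL}^*=\Fc_{\kappa^L}.
\end{equation}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_pres}}\label{sec63}

Theorem \ref{thm_main}(b) follows from \eqref{dual}, Proposition \ref{pro_full} and Lemma \ref{lem_basis}.

For part (a) only linear independence remains. By the Poincar\'e--Birkhoff--Witt theorem, the $\nt$-module $W_{\NN}$ is induced from the trivial module of $\nt\cap\gt^{\geqslant0}$. So it does not depend on $k$. Fix a color-type and take $k$ large. Then \eqref{nonzero} and \eqref{c3} hold, and $\kappa^L=\kappa^N$ for all the charges which occur. The elements of $\Bf_{\NN}$ of this color-type therefore map to the corresponding elements of $\Bf_{\LL}$, which are linearly independent. This completes the proof of Theorem \ref{thm_main}.

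Finally, by the commutator formula, the vectors \eqref{p2} vanish in a quotient of the vertex algebra $W_{\NN}$ exactly when $o(x_{n\alpha_i},x_{n'\alpha_j})\leqslant\kappa^L_{ij}(n,n')$ holds there. Hence $W_{\NN}/I_{\LL}$ maps onto $W_{\LL}$, and its graded dual is contained in $\Fc_{\kappa^L}$. By \eqref{dual}, this map is an isomorphism. For large orders the vectors \eqref{p2} are already zero in $W_{\NN}$, by \eqref{large} and Section \ref{sec53}. This proves Theorem \ref{thm_pres}.

\section{Character formulae and combinatorial identities}\label{sec7}

Let $(W_V)_{\eta,m}$ be the component of $W_V$ of color-type $\eta$ and energy $m$, and put
$$\ch W_V=\sum_{\eta,m}\dim(W_V)_{\eta,m}\,q^my^\eta,\qquad y^\eta=y_1^{\eta_1}\cdots y_l^{\eta_l}.$$
Negative energies can occur outside finite type, but the coefficient of each $y^\eta$ is a Laurent series in $q$. We write $(a;q)_r=\prod_{0\leqslant j<r}(1-aq^j)$, where $r$ may be infinite.

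\begin{thm}\label{thm_char}
Let $V=\NN$ and $\kappa=\kappa^N$, or let \eqref{nonzero} hold, $V=\LL$ and $\kappa=\kappa^L$. Then
$$\ch W_V=\sum_{\Cc}\frac{q^{\sum_{i,t}(r_i^{(t)})^2-\sum_{i<j}\sum_{p,p'}\kappa_{ij}(n_{p,i},\,n_{p',j})}}{\prod_{i,t}(q;q)_{r_i^{(t)}-r_i^{(t+1)}}}\;y^\eta,$$
where $\Cc$ runs over the allowed charge-types and $\eta$ is the color-type of $\Cc$.
\end{thm}

\begin{proof}
Sum the energies given by \eqref{slack} and use $\sum_p(2p-1)n_{p,i}=\sum_t(r_i^{(t)})^2$. The numbers $\rho_s$ attached to the parts of color $i$ and charge $t$ form an arbitrary partition with at most $r_i^{(t)}-r_i^{(t+1)}$ parts.
\end{proof}

As in \cite[Sect. 7]{BK}, a comparison with a Poincar\'e--Birkhoff--Witt basis gives an identity whenever $\gt$ is known explicitly. For symmetric $A$, the following one is a case of J. Hua's formula \cite{H}.

\begin{cor}
Let $A$ be of untwisted affine type, with positive roots $R_+$ and minimal positive imaginary root $\delta$. Then
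\begin{multline*}
\sum_{\Cc}\frac{q^{\sum_{i,t}(r_i^{(t)})^2-\sum_{i<j}\sum_{p,p'}\min\{|a_{ji}|n_{p,i},\,|a_{ij}|n_{p',j}\}}}{\prod_{i,t}(q;q)_{r_i^{(t)}-r_i^{(t+1)}}}\;y^\eta\\
=\prod_{n\geqslant1}\frac1{(y^{n\delta};q)_\infty}\prod_{\alpha\in R_+}\frac1{(qy^\alpha;q)_\infty^{\mult\alpha}},
\end{multline*}
where $\Cc$ runs over all $l$-tuples of partitions.
\end{cor}

\begin{proof}
Take large orders, so that the left hand side is $\ch W_{\NN}$. Let $\mathring{\mathfrak g}$ be the underlying simple Lie algebra. By \cite{MRY}, $\gt$ is the central extension of $\mathring{\mathfrak g}\otimes\CC[s^{\pm1},t^{\pm1}]$ by the space of one-forms modulo exact forms, where $t^m$ has energy $-m$. The quotient $\nt/(\nt\cap\gt^{\geqslant0})$ has a basis which consists of $\mult\alpha$ vectors of each positive energy for every $\alpha\in R_+$, together with the forms $s^nt^{-m}\,dt/t$ for $n\geqslant1$ and $m\geqslant0$. The Poincar\'e--Birkhoff--Witt theorem gives the right hand side.
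\end{proof}

\end{document}
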